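\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\inst}[1]{\mathcal{#1}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\csp}{\mathsf{CSP}}

\title{A short proof of the sensitivity theorem\\
for the Constraint Satisfaction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the Constraint Satisfaction Problem is sensitive if each tuple
allowed by a constraint is part of a solution. Answering a question of Bergman,
Barto, Kozik, Tan and Valeriote proved that, for $k>1$, all $(k,k+1)$-consistent
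instances over a variety are sensitive exactly when the variety has a near
unanimity term of arity $k+2$. They also proved a version for idempotent
algebras. The hard direction of their proof depends on loop lemmata and on an
analysis of tree-shaped relaxations of the instance.

We prove both versions by an elementary argument. The hard direction becomes a
direct induction on the number of variables, which uses only the near unanimity
identities. It does not need idempotency, and so it also confirms a conjecture
of the same authors on $\omega$-categorical templates.
\end{abstract}

\section{Introduction}\label{sec:intro}

A local consistency algorithm for the Constraint Satisfaction Problem ($\csp$)
discards the tuples that can be refuted by inspecting a few variables at a time.
A tuple may well survive this test without belonging to any solution. Barto,
Kozik, Tan and Valeriote~\cite{BKTV} found the algebraic condition under which
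this never happens. The purpose of this paper is to give a short,
self-contained proof of their theorem. The condition concerns the following
operations.

\begin{definition}
Let $m\ge 3$. An $m$-ary operation $n$ on a set $A$ is \emph{near unanimity on}
$B\subseteq A$ if
\[
n(b,a,\dots,a)=n(a,b,a,\dots,a)=\dots=n(a,\dots,a,b)=a
\qquad\text{for all } a,b\in B.
\]
When $B=A$, we call $n$ a \emph{near unanimity operation}.
\end{definition}

As in~\cite{BKTV}, the theorem can be stated in the language of the $\csp$ or
in that of varieties. Throughout the paper $k>1$ is an integer, and a
\emph{$k$-set} is a set with $k$ elements.

\subsection{CSP viewpoint}

It is convenient to treat the scope of a constraint as a set of variables.

\begin{definition}
A \emph{$k$-uniform instance} $\inst I$ consists of a finite set $V$ of
variables, a nonempty and possibly infinite domain $A_x$ for each $x\in V$, and
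a relation $R_S\subseteq\prod_{x\in S}A_x$ for each $k$-set $S\subseteq V$. For
$W\subseteq V$, a \emph{solution on $W$} is a map $f\in\prod_{x\in W}A_x$ with
$f|_S\in R_S$ for all $k$-sets $S\subseteq W$. A \emph{solution} is a solution
on $V$.

We call $\inst I$ a \emph{$(k,k+1)$-instance} if, whenever
$S\subseteq W\subseteq V$ with $|S|=k$ and $|W|=k+1$, each tuple of $R_S$
extends to a solution on $W$. We call $\inst I$ \emph{sensitive} if each tuple
of each $R_S$ extends to a solution.
\end{definition}

The $(k,k+1)$-instances are the outputs of the $(k,k+1)$-consistency algorithm.
An instance is \emph{over the algebras} $(\alg A_x)_{x\in V}$, all of one
signature, if $A_x$ is the universe of $\alg A_x$ and each $R_S$ is a
subuniverse of $\prod_{x\in S}\alg A_x$. It is \emph{over $\alg A$} if every
$\alg A_x$ equals $\alg A$. An algebra is \emph{idempotent} if all its
operations satisfy $f(a,\dots,a)=a$.

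Feder and Vardi~\cite{FV} and Jeavons, Cohen and Cooper~\cite{JCC} showed that
a near unanimity operation of arity $k+1$ allows one to solve a
$(k,k+1)$-instance greedily, one variable at a time. Sensitivity corresponds to
the next arity.

\begin{theorem}[\cite{BKTV}]\label{thm:finite}
A finite idempotent algebra $\alg A$ has a near unanimity term operation of
arity $k+2$ if and only if all $(k,k+1)$-instances over $\alg A^2$ are
sensitive.
\end{theorem}

The full statement, which covers infinite algebras, is Theorem~\ref{thm:idem}.

\subsection{Algebraic viewpoint}

Baker and Pixley~\cite{BP} proved that, in a variety with a near unanimity term
of arity $k+1$, a subalgebra of a finite product can be recovered from its
$k$-fold projections. Bergman~\cite{Bergman} studied which systems of $k$-ary
relations occur as such projections. Say that an instance is \emph{over a
variety} $\var V$ if it is over algebras from $\var V$. In this language,
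Bergman proved that a $(k+1)$-ary near unanimity term makes all
$(k,k+1)$-instances over $\var V$ sensitive, and asked about the converse. The
main theorem of~\cite{BKTV} is the answer.

\begin{theorem}[\cite{BKTV}]\label{thm:variety}
For a variety $\var V$, the following are equivalent:
\begin{enumerate}
\item $\var V$ has a near unanimity term of arity $k+2$;
\item all $(k,k+1)$-instances over $\var V$ are sensitive.
\end{enumerate}
\end{theorem}

The difficulty lies in ``1 implies 2''. The only earlier proof that we know
of~\cite[Section~4 and Appendix~C]{BKTV} replaces the instance by patterns
shaped like $k$-trees, grades their realizations by a numerical quality, and
builds these realizations by a nested induction. To make two copies of a
variable take the same value, it develops two loop lemmata that extend one of
Ol\v s\'ak~\cite{Olsak}.

Our proof needs none of this machinery. It starts from the observation, familiar
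from~\cite{BP,Bergman,FV}, that a near unanimity operation tolerates one faulty
argument for each variable at which all the arguments agree. With~\cite{BKTV}
it shares the induction on the number of variables, and the idea of combining
assignments that each fail at one variable of the tuple being extended. The new
point is that the induction hypothesis supplies such assignments for the whole
instance. Two competing values $c_1,c_2$ of a variable can then be replaced by
the explicit value
\[
n(\underbrace{c_2,\dots,c_2}_{k},c_1,c_1).
\]
This value inherits the good properties of $c_1$ if we regard the first $k$
arguments as faulty, and those of $c_2$ if we regard the last two as faulty.
This step takes the place of the loop lemmata.

\subsection{Structure of the paper}

Section~\ref{sec:details} states the results for local near unanimity terms and
reduces everything to two implications. Section~\ref{sec:nu} obtains near
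unanimity terms from sensitivity. Its arguments are due to~\cite{BKTV} and to
Horowitz~\cite{Horowitz}, and are included for completeness.
Section~\ref{sec:main} contains the new proof and does not depend on
Section~\ref{sec:nu}. Section~\ref{sec:conclusion} treats $\omega$-categorical
templates. None of the proofs relies on an outside result.

\section{Details of the CSP viewpoint}\label{sec:details}

For infinite algebras, the near unanimity term is allowed to depend on the
finitely many elements under consideration.

\begin{definition}
A finite family $(\alg A_x)_{x\in V}$ of algebras of one signature has
\emph{local near unanimity terms of arity $m$} if, for any finite sets
$B_x\subseteq A_x$, there is a single $m$-ary term whose operation in each
$\alg A_x$ is near unanimity on $B_x$. A single algebra is treated as a
one-element family.
\end{definition}

\begin{theorem}[\cite{BKTV}]\label{thm:idem}
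For an idempotent algebra $\alg A$, the following are equivalent:
\begin{enumerate}
\item $\alg A$ (equivalently, $\alg A^2$) has local near unanimity terms of
      arity $k+2$;
\item all $(k,k+1)$-instances over $\alg A^2$ are sensitive;
\item all $(k,k+1)$-instances over $\alg A^2$ with $k+2$ variables are
      sensitive.
\end{enumerate}
\end{theorem}

The two forms of condition 1 agree, because a term is near unanimity on
$B\subseteq A$ exactly when it is near unanimity on $B\times B\subseteq A^2$.
For finite $\alg A$ we can take $B=A$, so Theorem~\ref{thm:finite} is a special
case.

The hard directions of Theorems~\ref{thm:variety} and~\ref{thm:idem} are both
contained in the following statement, in which idempotency is not assumed.

\begin{theorem}\label{thm:main}
If $(\alg A_x)_{x\in V}$ has local near unanimity terms of arity $k+2$, then
every $(k,k+1)$-instance over $(\alg A_x)_{x\in V}$ is sensitive.
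\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:variety} and~\ref{thm:idem}]
In both theorems ``1 implies 2'' follows from Theorem~\ref{thm:main}, which is
proved in Section~\ref{sec:main}. In Theorem~\ref{thm:idem}, ``2 implies 3'' is
trivial. The two remaining implications are proved in Section~\ref{sec:nu}.
\end{proof}

\section{Constructing near unanimity operations}\label{sec:nu}

Put $m=k+2$. For an $m$-ary term $t$, let $t_i(a,b)$ denote
$t(a,\dots,a,b,a,\dots,a)$ with $b$ in position $i$. The instance in the next
proof is taken from~\cite[Section~3]{BKTV}.

\begin{proposition}\label{prop:converse}
Let $\alg A$ be an algebra such that all $(k,k+1)$-instances over $\alg A^2$
with $k+2$ variables are sensitive. Then for all $a,b\in A^m$ there is a term
$t$ with $t_i(a_i,b_i)=a_i$ for $i=1,\dots,m$.
\end{proposition}

\begin{proof}
Let $R\le\alg A^m$ be generated by the $m$ tuples that arise from $a$ by
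replacing one entry $a_i$ with $b_i$. We have to show that $a\in R$. Let $R^*$
consist of the tuples that, on each set of $m-1$ coordinates, agree with some
member of $R$. It is a subuniverse containing $R$ and $a$.

Take as variables the $k+2$ pairs of indices
\[
V=\{(1,2),(3,4),(1,3),(2,4),(5,5),\dots,(m,m)\},
\]
each with domain $A^2$. For $r\in A^m$ define $\hat r\colon V\to A^2$ by
$\hat r(i,j)=(r_i,r_j)$. Exactly two $k$-sets of variables mention all $m$
indices, namely
\[
S_0=V\setminus\{(1,3),(2,4)\}\quad\text{and}\quad
S_1=V\setminus\{(1,2),(3,4)\}.
\]
Set $R_{S_0}=\{\hat r|_{S_0}: r\in R^*\}$, and $R_S=\{\hat r|_S: r\in R\}$ for
every other $k$-set $S$. For $S\ne S_0,S_1$, using $R^*$ in place of $R$ would
give the same relation $R_S$.

A $(k+1)$-set $W$ cannot contain both $S_0$ and $S_1$. So the constraints inside
$W$ can all be defined from one relation, either $R$ or $R^*$. Each of their
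tuples has the form $\hat r|_S$ with $r$ in that relation, and $\hat r|_W$ is a
solution on $W$. We therefore have a $(k,k+1)$-instance over $\alg A^2$.

By sensitivity, $\hat a|_{S_0}$ extends to a solution $f$, and
$f|_{S_1}=\hat r|_{S_1}$ for some $r\in R$. As $k>1$, any two variables lie in a
common scope. If they share an index, then $f$ gives this index the same value
in both. Every index is mentioned both in $S_0$ and in $S_1$, so $a=r\in R$.
\end{proof}

\begin{proof}[Proof of ``2 implies 1'' in Theorem~\ref{thm:variety}]
Apply Proposition~\ref{prop:converse} to the free algebra of $\var V$ on
generators $x,y$, with $a=(x,\dots,x)$ and $b=(y,\dots,y)$. The equalities
$t_i(x,y)=x$ in the free algebra are identities of $\var V$.
\end{proof}

The second implication uses the local-to-global method of
Horowitz~\cite{Horowitz}.

\begin{proof}[Proof of ``3 implies 1'' in Theorem~\ref{thm:idem}]
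Say that a term $t$ \emph{works for} nonempty finite sets
$P_1,\dots,P_m\subseteq A^2$ if $t_i(a,b)=a$ for all $i$ and all $(a,b)\in P_i$.
We show by induction on $\sum_i|P_i|$ that such a term always exists. Taking
every $P_i$ equal to $B\times B$ then gives condition 1.

If all the $P_i$ are singletons, use Proposition~\ref{prop:converse}. Otherwise
assume, by symmetry, that $|P_1|>1$, and pick $(a,b)\in P_1$. By induction, some
$t$ works for $P_1\setminus\{(a,b)\},P_2,\dots,P_m$, and some $s$ works for
$\{(a,t_1(a,b))\},P_2,\dots,P_m$. Then
\[
s\big(t(x_1,\dots,x_m),x_2,\dots,x_m\big)
\]
works for $P_1,\dots,P_m$. Indeed, the pair $(a,b)\in P_1$ is handled by the
choice of $s$, the other pairs of $P_1$ by the choice of $t$ and the idempotency
of $s$, and the pairs of $P_2,\dots,P_m$ by the choice of both terms.
\end{proof}

\section{Consistent instances are sensitive}\label{sec:main}

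In this section we prove Theorem~\ref{thm:main}. Fix a $(k,k+1)$-instance over
algebras $(\alg A_x)_{x\in V}$ with local near unanimity terms of arity $k+2$.
For $|V|\le k+1$ the theorem holds by definition, so assume $|V|\ge k+2$. We
write $G+v$ for $G\cup\{v\}$ and $G-v$ for $G\setminus\{v\}$.

A reader interested only in varieties or in finite algebras can let $n$ be a
fixed near unanimity term of arity $k+2$ and ignore the words ``sufficiently
good''. In general, a statement holds \emph{for sufficiently good $n$} if there
are finite sets $B_x\subseteq A_x$ such that it holds for every $(k+2)$-ary term
$n$ that is near unanimity on each $B_x$. By our assumption, any finite number
of such statements hold for a common term $n$.

\subsection{Extending and repairing evaluations}

For $G\subseteq V$ with $|G|<k$, let $R_G$ be the projection to $G$ of $R_S$,
where $S\supseteq G$ is a $k$-set. This is a subuniverse, and it does not depend
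on $S$. Indeed, if $|S\cup S'|=k+1$, then $R_S$ and $R_{S'}$ are both
projections of the set of solutions on $S\cup S'$, and any two $k$-sets
containing $G$ are linked by a chain of such exchanges.

An \emph{evaluation} is an element $f$ of $\prod_{x\in V}A_x$. Terms are applied
to evaluations coordinatewise. For an arbitrary $G\subseteq V$, we say that $f$
\emph{satisfies $G$} if $f|_S\in R_S$ for all $S\subseteq G$ with $|S|\le k$.
This property passes to subsets of $G$ and depends only on $f|_G$. For
$|G|\le k$ it means that $f|_G\in R_G$, and for $|G|\ge k$ it means that $f|_G$
is a solution on $G$.

\begin{lemma}\label{lem:extend}
If $f$ satisfies $G$, where $|G|\le k$, and $v\notin G$, then $f$ can be changed
at $v$ so that it satisfies $G+v$.
\end{lemma}

\begin{proof}
Choose a $k$-set $S$ with $G\subseteq S\subseteq V-v$. Extend $f|_G$ to a tuple
of $R_S$ and then to a solution on $S+v$. Use the value of this solution at $v$.
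\end{proof}

The second lemma is the standard way of using a near unanimity operation;
compare the proof of Bergman's theorem in~\cite[Appendix~A]{BKTV}.

\begin{lemma}\label{lem:repair}
Let $G\subseteq V$ and let $f_1,\dots,f_{k+2}$ be evaluations. Suppose that some
of the arguments $f_i$ are \emph{charged} to variables, no two to the same
variable, in such a way that
\begin{itemize}
\item if $f_i$ is charged to $w$, then $f_i$ satisfies $G-w$ and
      $f_1(w)=\dots=f_{k+2}(w)$;
\item if $f_i$ is not charged, then $f_i$ satisfies $G$.
\end{itemize}
Then $n(f_1,\dots,f_{k+2})$ satisfies $G$ for sufficiently good $n$.
\end{lemma}

\begin{proof}
Consider one of the finitely many $S\subseteq G$ with $|S|\le k$. If $f_i$
satisfies $S$, put $f_i'=f_i$. Otherwise $f_i$ is charged to some $w\in S$ and
satisfies $S-w$. In this case use Lemma~\ref{lem:extend} to change $f_i$ at $w$
into an evaluation $f_i'$ that satisfies $S$. Since $R_S$ is a subuniverse,
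$n(f_1',\dots,f_{k+2}')$ satisfies $S$.

At each variable, either no argument was changed, or all the arguments were
equal and exactly one was changed. Hence
$n(f_1',\dots,f_{k+2}')=n(f_1,\dots,f_{k+2})$ as soon as $n$ is near unanimity
on the values of the $f_i$ and $f_i'$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|V|$. Deleting a variable leaves a $(k,k+1)$-instance, so
the induction hypothesis gives:
\begin{itemize}
\item[(H)] for every $v\in V$ and every $k$-set $S\subseteq V-v$, each tuple of
$R_S$ extends to an evaluation satisfying $V-v$.
\end{itemize}
Let $Y=\{y_1,\dots,y_k\}$ be a $k$-set and let $a\in R_Y$ be the tuple that we
want to extend to a solution. Fix a variable $u\in V\setminus Y$. We work with
two kinds of evaluations, both of which extend $a$.

A \emph{candidate} is an evaluation that extends $a$ and satisfies $V-u$.
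Candidates exist by~(H). Our goal is a candidate that also satisfies every
$k$-set containing $u$.

Let $C$ be the set of those $c\in A_u$ for which $a$ together with $u\mapsto c$
is a solution on $Y+u$. It is nonempty by Lemma~\ref{lem:extend}. For $c\in C$
and $1\le i\le k$, apply (H) with $v=y_i$ and $S=Y-y_i+u$, and then give $y_i$
the value $a(y_i)$. This yields a \emph{helper} $e_i^c$, which is an evaluation
such that
\[
e_i^c|_Y=a,\qquad e_i^c(u)=c,\qquad
e_i^c\text{ satisfies both } V-y_i \text{ and } Y+u .
\]

Candidates and helpers all agree on $Y$. So a helper with lower index $i$ can be
charged to $y_i$, whatever the set $G$ is. Lemma~\ref{lem:repair} and the
equalities $n(a(y_i),\dots,a(y_i))=a(y_i)$ therefore give:
\begin{itemize}
\item[($*$)] if a sufficiently good $n$ is applied to candidates and to helpers
with distinct lower indices, then the result is a candidate, and it satisfies
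every set that all the candidates among the arguments satisfy.
\end{itemize}

We first deal with a single constraint on $u$.

\begin{claim}\label{cl:one}
For each $k$-set $S$ containing $u$, some candidate satisfies both $S$ and
$Y+u$.
\end{claim}

We show, by induction on the size of a nonempty set $Z\subseteq Y$, that some
candidate satisfies both $S$ and $Z+u$.

Let $Z=\{y\}$ and take any candidate. It satisfies $S-u+y$, a set of at most $k$
variables. By Lemma~\ref{lem:extend} we can change its value at $u$ so that it
satisfies $S+y$, and this set contains both $S$ and $Z+u$.

Now let $y,y'\in Z$ be distinct. By induction there are candidates $f$ and $f'$
that satisfy $S$, with $f$ satisfying $Z-y+u$ and $f'$ satisfying $Z-y'+u$. Pick
$c\in C$ and, for sufficiently good $n$, put
\[
g=n(e_1^c,\dots,e_k^c,f,f').
\]
By ($*$), $g$ is a candidate satisfying $S$. For $G=Z+u$ the helpers need no
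charge, since they satisfy $Y+u$. We can thus charge $f$ to $y$ and $f'$ to
$y'$, and Lemma~\ref{lem:repair} shows that $g$ satisfies $Z+u$. This proves
Claim~\ref{cl:one}.

\medskip
Next we put the constraints on $u$ together.

\begin{claim}\label{cl:all}
For each nonempty family $\mathcal F$ of $k$-sets containing $u$, some candidate
satisfies $Y+u$ and all members of $\mathcal F$.
\end{claim}

We use induction on $|\mathcal F|$, starting from Claim~\ref{cl:one}. Write
$\mathcal F=\mathcal F_1\cup\mathcal F_2$ with $\mathcal F_1,\mathcal F_2$
nonempty and smaller than $\mathcal F$. Let $f_1,f_2$ be the corresponding
candidates, and let $c_1=f_1(u)$ and $c_2=f_2(u)$. Both values are in $C$. For
one sufficiently good $n$, put
\begin{align*}
g_1&=n(e_1^{c_2},\dots,e_k^{c_2},\;f_1,\;f_1),\\
g_2&=n(f_2,\dots,f_2,\;e_1^{c_1},\;e_2^{c_1}).
\end{align*}
(The second line uses $k>1$.) By ($*$), each $g_j$ is again a candidate
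satisfying $Y+u$ and all members of $\mathcal F_j$. Moreover, the two new
candidates agree at $u$:
\[
g_1(u)=n(c_2,\dots,c_2,c_1,c_1)=g_2(u).
\]
Call this value $c$. It lies in $C$, because $g_1$ satisfies $Y+u$. For a
sufficiently good $n'$, put
\[
h=n'(e_1^c,\dots,e_k^c,\;g_1,\;g_2).
\]
By ($*$), $h$ is a candidate satisfying $Y+u$. All the arguments of $n'$ take
the value $c$ at $u$, so $u$ can now receive a charge as well. Given
$S\in\mathcal F_1$, charge each $e_i^c$ to $y_i$ and charge $g_2$ to $u$. The
last charge is allowed since $g_2$, being a candidate, satisfies $S-u$. The
remaining argument $g_1$ satisfies $S$, so $h$ satisfies $S$ by
Lemma~\ref{lem:repair}. For $S\in\mathcal F_2$, exchange the roles of $g_1$ and
$g_2$. This proves Claim~\ref{cl:all}.

\medskip
Applied to the family of all $k$-sets containing $u$, Claim~\ref{cl:all} gives a
solution that extends~$a$.
\end{proof}

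\section{Conclusion}\label{sec:conclusion}

The loop lemmata of~\cite{BKTV} require an idempotent algebra, whereas the proof
above uses the near unanimity identities on only finitely many elements at a
time. This difference matters for infinite templates.

A polymorphism $q$ of a relational structure $\mathbb A$ is \emph{quasi-near
unanimity} if
\[
q(b,a,\dots,a)=\dots=q(a,\dots,a,b)=q(a,\dots,a)\qquad\text{for all }a,b\in A.
\]
It is \emph{oligopotent} if on each finite set the map $a\mapsto q(a,\dots,a)$
agrees with an automorphism of $\mathbb A$. Bodirsky and Dalmau~\cite{BD} used
these polymorphisms to characterize bounded strict width for
$\omega$-categorical templates. The following statement was conjectured
in~\cite[Section~6]{BKTV}, where it was also observed that a proof would have to
avoid loop lemmata.

\begin{corollary}
Suppose that an $\omega$-categorical template $\mathbb A$, with relations of
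arity at most $k$, has an oligopotent quasi-near unanimity polymorphism of arity
$k+2$. Then the $(k,k+1)$-consistency algorithm turns each instance of
$\csp(\mathbb A)$ into a sensitive one.
\end{corollary}

\begin{proof}
Let $q$ be the given polymorphism, and let $\alg A$ be the algebra of all
polymorphisms of $\mathbb A$. For a finite $B\subseteq A$, choose an
automorphism $\alpha$ with $\alpha(b)=q(b,\dots,b)$ for all $b\in B$. Then
$\alpha^{-1}\circ q$ is a polymorphism that is near unanimity on $B$. So
$\alg A$ has local near unanimity terms of arity $k+2$.

The relations computed by the algorithm are primitive positive definable in
$\mathbb A$, and hence preserved by its polymorphisms. The output is thus a
$(k,k+1)$-instance over $\alg A$, and Theorem~\ref{thm:main} applies.
\end{proof}

In the opposite direction idempotency remains essential: an example
in~\cite[Section~2]{BKTV}, based on the S{\l}upecki clone, shows that without it
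condition 2 of Theorem~\ref{thm:idem} does not imply condition 1.

\begin{thebibliography}{9}

\bibitem{BP}
K.~A. Baker and A.~F. Pixley.
Polynomial interpolation and the Chinese remainder theorem for algebraic systems.
\emph{Math. Z.} 143 (1975), 165--174.

\bibitem{BKTV}
L.~Barto, M.~Kozik, J.~Tan and M.~Valeriote.
Sensitive instances of the Constraint Satisfaction Problem.
In \emph{ICALP 2020}, LIPIcs 168, 110:1--110:18.
Section and appendix references are to the full version, arXiv:2005.00266.

\bibitem{Bergman}
G.~M. Bergman.
On the existence of subalgebras of direct products with prescribed $d$-fold
projections.
\emph{Algebra Universalis} 7 (1977), 341--356.

\bibitem{BD}
M.~Bodirsky and V.~Dalmau.
Datalog and constraint satisfaction with infinite templates.
\emph{J. Comput. System Sci.} 79 (2013), 79--100.

\bibitem{FV}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction:
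a study through Datalog and group theory.
\emph{SIAM J. Comput.} 28 (1998), 57--104.

\bibitem{Horowitz}
J.~Horowitz.
Computational complexity of various Mal'cev conditions.
\emph{Internat. J. Algebra Comput.} 23 (2013), 1521--1531.

\bibitem{JCC}
P.~Jeavons, D.~Cohen and M.~C. Cooper.
Constraints, consistency and closure.
\emph{Artificial Intelligence} 101 (1998), 251--265.

\bibitem{Olsak}
M.~Ol\v s\'ak.
The weakest nontrivial idempotent equations.
\emph{Bull. Lond. Math. Soc.} 49 (2017), 1028--1047.

\end{thebibliography}

\end{document}
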